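\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\title[Interacting bosons and arbitrary defects]{Inverse problems for locally perturbed lattices -- Interacting bosons and arbitrary defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inverse scattering for the Bose--Hubbard Hamiltonian on a locally perturbed periodic lattice. If the particles interact at each vertex of the perturbed part, the many-particle S-matrix on an arbitrarily small energy interval determines the graph structure and, up to gauge, all the coefficients. No geometric or genericity condition is imposed on the defect, except that it is connected to the lattice. The main step is to show that the correlation functions at a single vertex determine any connected, locally finite graph. No fixed number of particles suffices for all defects.
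\end{abstract}

\maketitle

\section{Introduction}
\subsection{The goal of this work}

A defect in a periodic lattice can be probed with one quantum particle at a time, or with several particles at once. One particle is described by a discrete Schr\"odinger operator $h=(h_{xy})$ on the vertex set $\cV$, whose off-diagonal entries are the edge weights and whose diagonal is the potential. Bosons that interact when they occupy the same vertex are described by the Bose--Hubbard Hamiltonian
\begin{equation}\label{BH}
H=\sum_{x,y\in\cV}h_{xy}\,a_x^*a_y+\frac12\sum_{x\in\cV}u_x\,a_x^{*2}a_x^2 ,
\end{equation}
which reduces to $h$ on one-particle states.

The basic inverse problem is to find the defect from the S-matrix. For one particle, Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite{BEILL} solved it for defects satisfying the Two-Points Condition of \cite{BILL}. This is a geometric condition on the unknown graph, which implies unique continuation from its boundary. For one particle some restriction is unavoidable (Example \ref{ExPrism}). Our aim is to show that the restriction disappears when the particles interact. The main result is the following (Theorem \ref{MainScattering}):
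\begin{itemize}
\item Replace a finite part of a square, triangular or hexagonal lattice by an arbitrary finite weighted graph $G$ connected to the rest of the lattice. Let $u_x\neq0$ on $G$ and $u_x=0$ elsewhere. Then the $N$-particle S-matrices, $N=1,2,\dots$, restricted to any open interval of one-particle energies in the spectrum, determine the graph structure, the potential, the interaction $u$, and the edge weights up to gauge.
\end{itemize}
The interaction may be arbitrarily weak and of either sign. The defect may be non-planar, carry a magnetic field, and have symmetries or eigenfunctions that vanish outside it. If $u$ is allowed to vanish at some vertices of $G$, the same theorem describes exactly which defects have equal S-matrices.

This is deduced from a result on Gel'fand's inverse problem, in which the graph need not be finite or related to a lattice (Theorem \ref{MainBVP}):
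\begin{itemize}
\item On a connected, locally finite graph with $u_x\ne0$ everywhere, the vacuum correlation functions at a single vertex determine the graph and, up to gauge, the coefficients of $H$.
\end{itemize}
We also show that, on a finite graph, graph symmetries are the only obstruction to unique continuation for many-particle states (Theorem \ref{UCP}). Finally, the number of particles needed for defects with $n$ vertices is finite and grows at least linearly in $n$ (Theorem \ref{Number}).

The idea is to mark a hidden vertex by placing a large number $m$ of bosons on it. The boundary data determine a weighted sum, over the possible positions of the mark, of the results of any experiment performed at the marked vertex. The mark disturbs the experiment, but the result is a polynomial in $m$, and so it can be extrapolated to $m=0$. The hidden vertex thus becomes a new boundary vertex.

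The method needs unbounded occupation numbers, so it says nothing about fermions. In the scattering problem the interaction is confined to the perturbed region. Metric graphs are not considered.

\subsection{Plan of the work}
The argument has four parts.
\begin{enumerate}
\item The Hamiltonian and its boundary data (\S\ref{SecPrelim}).
\item Inverse boundary value problem (\S\ref{SecBVP}): Enlarge the boundary one vertex at a time, and recover the graph.
\item Inverse scattering (\S\ref{SecScatt}): Pass from the S-matrix to the correlation functions on the boundary of the defect.
\item The number of particles (\S\ref{SecNumber}).
\end{enumerate}
The table shows where the assumptions and the main symbols are introduced.

\begin{center}
\begin{tabular}{|cc|cc|}\hline
\multicolumn{2}{|c|}{\textbf{Assumptions}}&\multicolumn{2}{c|}{\textbf{Notations}}\\\hline
(M-1), (M-2)&\S\ref{SecPrelim}&$\psi_0,\ \delta,\ \cX,\ \cK$&\S\ref{SecPrelim}\\
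(C-1), (C-2)&\S\ref{SubUnique}&$\fA(\cM),\ \Psi,\ \psi^x$&\S\ref{SubCompare}\\
(L-1)--(L-3)&\S\ref{SubLattice}&$\Sigma,\ \cV_{ext},\ h_{ext},\ \kappa$&\S\ref{SubLattice}\\
(E-1), (E-2)&\S\ref{SubInverse}&$S_N,\ S_N(I)$&\S\ref{SubWave}\\\hline
\end{tabular}
\end{center}

\section{Bose--Hubbard Hamiltonian and the associated boundary data}\label{SecPrelim}

Let $\cV$ be a finite or countable set. We write $e_x$ for the standard basis of $\ell^2(\cV)$ and $C_0(\cV)$ for the space of finitely supported functions. Inner products are antilinear in the first argument. We always assume:

\medskip\noindent
\textbf{(M-1)} $h=(h_{xy})$ is a bounded self-adjoint operator on $\ell^2(\cV)$ with finitely many non-zero entries in each row.

\smallskip\noindent
\textbf{(M-2)} $u:\cV\to\RR$ is bounded.

\medskip\noindent
We call $\Gamma=\{\cV,h,u\}$ a graph, and write $x\sim y$ if $x\neq y$ and $h_{xy}\ne0$. The set of interacting vertices is $\cX=\{x\,;\,u_x\neq0\}$.

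Let $a_x,a_x^*$ be the annihilation and creation operators on the symmetric Fock space over $\ell^2(\cV)$, and let $\psi_0$ be the vacuum. Thus $[a_x,a_y^*]=\delta_{xy}$, $[a_x,a_y]=0$ and $a_x\psi_0=0$. Put $n_x=a_x^*a_x$, $a^*(f)=\sum f(x)a_x^*$ and $a(f)=\sum\overline{f(x)}a_x$. The symbol $a^\#$ stands for $a$ or $a^*$, and $\langle A\rangle=(\psi_0,A\psi_0)$.

The operator \eqref{BH} is bounded and self-adjoint on each $N$-particle space, and $H\psi_0=0$. It preserves the space $\cF$ of finite linear combinations of the vectors $a_{x_1}^*\cdots a_{x_N}^*\psi_0$. The derivation $\delta A=[H,A]$ satisfies $(\delta A)^*=-\delta(A^*)$ and
\begin{equation}\label{EOM}
\delta a^*(f)=a^*(hf)+\sum_x u_xf(x)\,a_x^{*2}a_x .
\end{equation}
By (M-1), it preserves the algebra of polynomials in the $a_x^\#$.

Let $B\subset\cV$ be any non-empty subset, called the boundary, and put $a_z^\#(t)=e^{itH}a_z^\#e^{-itH}$. The \emph{correlation functions on $B$} of order $k$ are
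\begin{equation}\label{Corr}
\big\langle a_{z_1}^\#(t_1)\cdots a_{z_k}^\#(t_k)\big\rangle,\qquad z_j\in B,\quad t_j\in\RR .
\end{equation}
They vanish unless there are as many creation as annihilation operators. They are entire in the $t_j$, and their Taylor coefficients are fixed multiples of $\langle\delta^{p_1}a^\#_{z_1}\cdots\delta^{p_k}a^\#_{z_k}\rangle$. Since $H\psi_0=0$, knowing them is also equivalent to knowing the \emph{moments on $B$}, that is, the vacuum expectations of all products of $H$ and $a_z^\#$, $z\in B$.

For a finite graph, the functions \eqref{Corr} are determined by the eigenvalues of $H$ and the matrix elements of $a_z$, $z\in B$, between its eigenvectors. These are the many-particle counterpart of the boundary spectral data. Indeed, for a one-particle eigenfunction $\phi$ we have $(\psi_0,a_z\phi)=\phi(z)$.

Let $\Gamma'=\{\cV',h',u'\}$ be a second graph with the same boundary $B$. An \emph{isomorphism} from $\Gamma$ to $\Gamma'$ consists of a bijection $\Phi:\cV\to\cV'$ and numbers $\theta_x$ of modulus one such that
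\begin{equation}\label{Iso}
h'_{\Phi(x)\Phi(y)}=\theta_xh_{xy}\overline{\theta_y},\qquad u'_{\Phi(x)}=u_x,\qquad \Phi(z)=z,\ \ \theta_z=1\quad(z\in B).
\end{equation}
We identify it with the unitary map $e_x\mapsto\theta_xe_{\Phi(x)}$. When $u$ has zeros, a weaker notion is needed.

\begin{definition}
A subspace $\cD\subset C_0(\cV)$ is \emph{saturated} if it contains $e_z$ for all $z\in B$ and is invariant under $h$ and under the orthogonal projections onto $\CC e_x$, $x\in\cX$. The last condition means that, for each $x\in\cX$, either $e_x\in\cD$ or $e_x\perp\cD$. The smallest saturated subspace is denoted by $\cK$.

A \emph{transplantation} is a linear isometry $U$ of a saturated subspace $\cD\subset C_0(\cV)$ onto a saturated subspace $\cD'\subset C_0(\cV')$ with the following properties.

(i) $Uh=h'U$, and $Ue_z=e_z$ for $z\in B$.

(ii) There is a bijection $\Phi$ from $\{x\in\cX\,;\,e_x\in\cD\}$ onto $\{x'\in\cX'\,;\,e_{x'}\in\cD'\}$ such that $Ue_x=\theta_xe_{\Phi(x)}$ with $|\theta_x|=1$, and $u'_{\Phi(x)}=u_x$.
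\end{definition}

\begin{lemma}\label{Easy}
Every transplantation restricts to a transplantation of $\cK$ onto $\cK'$. If a transplantation exists, the correlation functions of $\Gamma$ and $\Gamma'$ on $B$ coincide.
\end{lemma}

\begin{proof}
The map $U$ gives a bijection between the saturated subspaces of $\cD$ and those of $\cD'$. This proves the first claim. By \eqref{EOM}, the span of the vectors $a^*(f_1)\cdots a^*(f_N)\psi_0$ with $f_j\in\cD$ is invariant under $H$, and only the interaction terms with $e_x\in\cD$ act on it. It is also invariant under $a_z^\#$, $z\in B$. The second quantization of $U$ is isometric on this span, preserves the vacuum, and intertwines these operators with their counterparts for $\Gamma'$. Hence the moments coincide.
\end{proof}

\begin{example}\label{ExPrism}
Take any graph, and join one of its vertices to all the vertices of a further graph $X$, which is either $K_{3,3}$ or the triangular prism. Both choices are cubic graphs on six vertices, and only the second contains triangles. Let $h$ be the adjacency operator or the normalized Laplacian, and let $u$ be constant on $X$. The functions that are constant on $X$ form an invariant subspace, on which $h$ does not depend on the choice of $X$. The same is true for the nonlinear equation $i\partial_t\phi=h\phi+u|\phi|^2\phi$. Thus neither a single particle nor a classical nonlinear wave, produced and observed outside $X$, distinguishes the two graphs.
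\end{example}

\section{Inverse boundary value problem for an arbitrary graph}\label{SecBVP}

For one particle, the boundary spectral data determine the structure of a finite graph under the Two-Points Condition \cite{BILL}. For spin systems, Burgarth and Maruyama \cite{BM} recover the couplings on a known graph from a set of vertices with a propagation property. Burgarth and Yuasa \cite{BY} identify controllable systems up to unitary equivalence. Chen, Cotler and Huang \cite{CCH} identify generic members of certain families of spin Hamiltonians from one site. Here the graph is unknown, and neither controllability nor genericity is assumed.

Three known ideas lie behind the proof. Kurylev, Lassas and Uhlmann \cite{KLU} used nonlinearity to create sources at inaccessible points. Lloyd and Braunstein \cite{LB} generated operators of high degree by commutators with a quartic Hamiltonian. Fixing one vertex at a time is a standard device in graph isomorphism testing, cf.\ \cite{CFI}.

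\subsection{Comparison of two graphs}\label{SubCompare}

In \S\S\ref{SubCompare}--\ref{SubMark} and in Lemma \ref{Maximal} we treat $\Gamma$ and $\Gamma'$ together. On the disjoint union $\widetilde\cV=\cV\sqcup\cV'$ we write $h$ for $h\oplus h'$, and $u$ for the function given by $u$ and $u'$. Operators act on the \emph{direct sum} $\cF\oplus\cF'$. Thus $H$ means $H\oplus H'$, and $a_x^\#$ acts as zero on the summand to which $x$ does not belong. Formula \eqref{EOM} remains valid. We put $\Psi=\psi_0\oplus\psi_0'$ and denote by $\psi^x$ the vacuum of the summand to which $x$ belongs. The two vacuum expectations are $\langle\cdot\rangle$ and $\langle\cdot\rangle'$.

For a subspace $\cM\subset C_0(\widetilde\cV)$, let $\fA(\cM)$ be the unital algebra generated by $\delta^ka^\#(g)$, $g\in\cM$, $k\geq0$. It is stable under $\delta$ and under taking adjoints.

\begin{definition}
The subspace $\cM$ is \emph{matched} if $\langle A\rangle=\langle A\rangle'$ for all $A\in\fA(\cM)$.
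\end{definition}

The correlation functions on $B$ coincide if and only if the subspace
$$\cM_B={\rm span}\{e_z\oplus e_z\,;\,z\in B\}$$
is matched. Our task is to enlarge a matched subspace.

\subsection{Marking a hidden vertex}\label{SubMark}

Fix a subspace $\cM$ and $f\in C_0(\widetilde\cV)$ such that $a^*(f)\in\fA(\cM)$. Suppose that the finite set
$$C=\{x\in\widetilde\cV\,;\,u_xf(x)\ne0\}$$
is not empty. For $x\in C$ put $\rho_x=u_x^4|f(x)|^6>0$.

\begin{lemma}\label{Collective}
For every integer $m\geq2$ and every polynomial $\varphi$ with $\varphi(0)=0$, the algebra $\fA(\cM)$ contains
$$
c_m=\sum_{x\in C}u_x^{m-1}f(x)^m\,a_x^{*m},\qquad
b_\varphi=\sum_{x\in C}f(x)\,a_x^*\,\varphi\big(\rho_x(n_x+1)\big).
$$
\end{lemma}

\begin{proof}
Put $c_1=a^*(f)$. Since $[a_x^{*2}a_x,a_x^{*m}]=m\,a_x^{*(m+1)}$, formula \eqref{EOM} gives $[\delta c_1,c_m]=m\,c_{m+1}$ for $m\geq1$. Hence $c_m\in\fA(\cM)$. The algebra therefore also contains
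$$
Z=\frac1{18}[c_3^*,c_3]=\frac1{18}\sum_{x\in C}\rho_x\,(9n_x^2+9n_x+6),
$$
where the term indexed by $x$ acts on the summand to which $x$ belongs. We have $[Z,a_x^*]=a_x^*\rho_x(n_x+1)$ for $x\in C$, and $[Z,a_x^*]=0$ for $x\notin C$. Moreover, $Z$ commutes with all $n_x$. So the $k$-fold commutator of $Z$ with $c_1$ is $b_\varphi$ with $\varphi(s)=s^k$, for each $k\geq1$.
\end{proof}

By a \emph{word} we mean a formal product, possibly empty, of symbols $\delta^ka^\#(g)$ with $g\in\cM$ and of further symbols $\delta^k\xi$, $\delta^k\xi^*$, where $k\geq0$. For $x\in C$, the substitution
$$\xi^*=f(x)a_x^*,\qquad\xi=\overline{f(x)}a_x$$
turns a word $w$ into an operator $w_x$ on the summand to which $x$ belongs. We extend this notation to linear combinations of words. The next lemma is the key step.

\begin{lemma}\label{Mark}
For every word $w$,
$$\sum_{x\in C}u_x^{-2}\,w_x\psi^x\in\fA(\cM)\Psi .$$
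\end{lemma}

\begin{proof}
Expanding the commutators, write $w$ as a linear combination of products of at most $l$ factors, $l\geq1$, each of which is $H$, $a^\#(g)$, $\xi$ or $\xi^*$. Let $m$ be any integer with
$$(m-l)\min_C\rho>l\max_C\rho .$$
By interpolation, there is a real polynomial $\varphi$ such that, for all $y\in C$ and all integers $j$,
$$
\varphi(\rho_yj)=0\quad\text{if }0\leq j\leq l,\qquad\quad\varphi(\rho_yj)=1\quad\text{if }|j-m|\leq l .
$$
Let $w_\varphi$ be obtained from $w$ by the substitution $\xi^*=b_\varphi$, $\xi=b_\varphi^*$. By Lemma \ref{Collective}, $w_\varphi\in\fA(\cM)$. Note that $b_\varphi^*=\sum_{y\in C}\overline{f(y)}\,a_y\varphi(\rho_yn_y)$.

Fix $x\in C$, and consider the vectors whose occupation numbers satisfy $|n_x-m|<l$ and $n_y<l$ for all $y\neq x$. On their span, $b_\varphi$ equals $f(x)a_x^*$ and $b_\varphi^*$ equals $\overline{f(x)}a_x$. Each factor in the expansion of $w$ changes every occupation number by at most one. Starting from $a_x^{*m}\psi^x$, every factor is therefore applied to a vector in this span, so that
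$$w_\varphi\,a_x^{*m}\psi^x=w_x\,a_x^{*m}\psi^x .$$
In this vector $n_y\leq l<m$ for $y\neq x$, hence it is annihilated by $a_y^m$. It follows that
\begin{equation}\label{ExpPoly}
\frac1{m!}\,c_m^*w_\varphi c_m\Psi=\sum_{x\in C}u_x^{-2}\,r_x^m\,p_x(m),
\end{equation}
where
$$r_x=u_x^2|f(x)|^2>0,\qquad p_x(m)=\frac1{m!}\,a_x^m\,w_x\,a_x^{*m}\psi^x .$$

We claim that $p_x(m)$ is a vector-valued polynomial in $m$ for all integers $m\geq0$. The operator $w_x$ is a polynomial in finitely many $a_y^\#$ and does not depend on $m$. By normal ordering, it is a finite sum of terms $R\,a_x^{*i}a_x^j$, where $R$ involves only vertices other than $x$. Such a term contributes zero to $p_x(m)$ if $i<j$. If $i\geq j$, it contributes
$$
m(m-1)\cdots(m-j+1)\binom{m+i-j}{i-j}\,R\,a_x^{*(i-j)}\psi^x .
$$
This proves the claim. By definition, $p_x(0)=w_x\psi^x$.

Now apply to the right-hand side of \eqref{ExpPoly} any linear functional vanishing on $\fA(\cM)\Psi$. The result is a finite linear combination of the sequences $m^kr^m$, $r>0$, which vanishes for all large $m$. These sequences are linearly independent on every half-line of integers, so the combination vanishes also at $m=0$. As the functional was arbitrary, the lemma follows.
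\end{proof}

Put $\tau_x(w)=(\psi^x,w_x\psi^x)$. We divide $C$ into \emph{classes}, putting $x$ and $y$ in the same class if $\tau_x(w)=\tau_y(w)$ for all words $w$.

\begin{lemma}\label{Classes}
Let $T\subset C$ be a class.

\noindent(1) For every word $w$ we have $\sum_{x\in T}u_x^{-2}w_x\psi^x\in\fA(\cM)\Psi$.

\noindent(2) If $\cM$ is matched, then $T$ meets both $\cV$ and $\cV'$. For any $x\in T\cap\cV$ and $x'\in T\cap\cV'$, the subspace $\cM+\CC\big(f(x)e_x+f(x')e_{x'}\big)$ is matched.
\end{lemma}

\begin{proof}
Call a word neutral if it has as many starred as unstarred symbols. All $\tau_y$ vanish on the other words. If $v$ is neutral, then $v_y\psi^y=\tau_y(v)\psi^y$, because the zero-particle space of each summand is one-dimensional. Fix $x\in T$. For each $y\in C\setminus T$ choose a neutral word $v^{(y)}$ on which $\tau_x$ and $\tau_y$ differ, and put
$$
v=\prod_{y\in C\setminus T}\frac{v^{(y)}-\tau_y(v^{(y)})}{\tau_x(v^{(y)})-\tau_y(v^{(y)})},
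$$
the factors being taken in any order. Then $v_y\psi^y$ equals $\psi^y$ for $y\in T$, and zero for $y\in C\setminus T$. Lemma \ref{Mark}, applied to $wv$, gives (1).

Taking $w=1$ in (1), we find $A\in\fA(\cM)$ with
$$\langle A\rangle=\sum_{x\in T\cap\cV}u_x^{-2},\qquad\langle A\rangle'=\sum_{x\in T\cap\cV'}u_x^{-2}.$$
If $\cM$ is matched, these sums of positive terms are equal, so neither is empty. The algebra associated with the enlarged subspace is spanned by the operators $w_x\oplus w_{x'}$. Since $\tau_x=\tau_{x'}$, this subspace is matched.
\end{proof}

\subsection{Recovery of the graph}\label{SubUnique}

\begin{lemma}\label{Maximal}
Every matched subspace $\cM\supset\cM_B$ is contained in $\{f\oplus Uf\,;\,f\in\cD\}$ for some transplantation $U:\cD\to\cD'$.
\end{lemma}

\begin{proof}
The union of a chain of matched subspaces is matched. By Zorn's lemma we may assume that $\cM$ is maximal. Then
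\begin{equation}\label{Absorb}
a^*(g)\in\fA(\cM)\ \Longrightarrow\ g\in\cM ,
\end{equation}
since adding such a $g$ does not change the algebra. Taking $A=a(g)a^*(g)$, we see that the two components of any $g\in\cM$ have equal norms. Hence $\cM=\{f\oplus Uf\,;\,f\in\cD\}$ for an isometry $U$ of a subspace $\cD\subset C_0(\cV)$ onto a subspace $\cD'\subset C_0(\cV')$.

Call $g\in\cM$ \emph{elementary} if $g=e_y+\theta e_{y'}$ with $y\in\cX$ and $y'\in\cX'$. Since $U$ is an isometry, $|\theta|=1$, distinct elementary vectors have disjoint supports, and $f(y')=\theta f(y)$ for every $f\in\cM$. By Lemma \ref{Classes}(2) and maximality, if $f\in\cM$ and $u_xf(x)\ne0$, then $x$ lies in the support of an elementary vector. Consequently, every $f\in\cM$ is the sum of a finite linear combination of elementary vectors and a vector $f^\circ\in\cM$ with $uf^\circ=0$.

We show that $h\cM\subset\cM$. By \eqref{EOM}, $\delta a^*(f^\circ)=a^*(hf^\circ)$, so $hf^\circ\in\cM$ by \eqref{Absorb}. Let $g=e_y+\theta e_{y'}$ be elementary, and form the operator $c_2$ of Lemma \ref{Collective} with $f=g$. The two vacuum expectations of $a(g)^2c_2$ are $2u_y$ and $2u_{y'}$. Thus $u_y=u_{y'}$, and
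$$a^*(hg)=\delta a^*(g)-u_y\,a^*(g)^2a(g)\in\fA(\cM).$$
Hence $hg\in\cM$. It follows that $\cD$ and $\cD'$ are saturated and that $U$ is a transplantation, with $\Phi(y)=y'$ given by the elementary vectors.
\end{proof}

We return to separate notation for the two graphs, and introduce two conditions.

\medskip\noindent
\textbf{(C-1)} Every vertex is joined to $B$ by a path.

\smallskip\noindent
\textbf{(C-2)} $u_x\neq0$ for all $x\in\cV\setminus B$.

\medskip\noindent
We can now solve the inverse boundary value problem. The set $B$ may consist of a single vertex.

\begin{theorem}\label{MainBVP}
Let $\Gamma,\Gamma'$ be graphs satisfying (M-1), (M-2), with a common boundary $B$.

\noindent(1) Their correlation functions on $B$ coincide if and only if there is a transplantation of $\cK$ onto $\cK'$.

\noindent(2) Suppose that both graphs satisfy (C-1) and that $\Gamma$ satisfies (C-2). Then every transplantation is an isomorphism. In particular, the correlation functions on $B$ coincide if and only if $\Gamma$ and $\Gamma'$ are isomorphic in the sense of \eqref{Iso}.
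\end{theorem}

\begin{proof}
Part (1) follows from Lemmas \ref{Easy} and \ref{Maximal}.

For (2), let $e_x\in\cK$ and $y\sim x$. Then $he_x\in\cK$ does not vanish at $y$. Since $y\in B\cup\cX$, we obtain $e_y\in\cK$. By (C-1), $\cK=C_0(\cV)$. A transplantation therefore has the form $Ue_x=\theta_xe_{\Phi(x)}$ for all $x\in\cV$, where $\Phi$ is injective, and $\Phi(z)=z$, $\theta_z=1$ on $B$. The relation $Uh=h'U$ shows that every neighbor of a vertex of $\Phi(\cV)$ lies in $\Phi(\cV)$. So $\Phi(\cV)=\cV'$ by (C-1) for $\Gamma'$. The same relation gives the first identity in \eqref{Iso}. The second holds on $\cX$ by definition, and off $\cX$ because $\Phi(\cX)=\cX'$.
\end{proof}

\begin{remark}\label{Gauge}
The potential $h_{xx}$, the moduli $|h_{xy}|$ and the magnetic fluxes through cycles do not depend on the phases $\theta_x$. If the off-diagonal entries of $h$ and $h'$ are all real and non-positive, then $\theta_x=\theta_y$ for $x\sim y$, so $\theta\equiv1$.
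\end{remark}

\subsection{Unique continuation for many-particle states}

Even on a graph without symmetries, an eigenfunction of $h$ can vanish on $B$. Symmetries that do not come from the graph also occur for spin systems \cite{GMGZ}. The next theorem, which is not used later, shows that interacting bosons behave differently.

Let $\mathcal R(B)\subset\cF$ be the span of the vectors obtained from $\psi_0$ by applying products of $H$ and $a_z^\#$, $z\in B$. A state is invisible from $B$ precisely when it is orthogonal to $\mathcal R(B)$. Let ${\rm Aut}(\Gamma,B)$ be the group of isomorphisms of $\Gamma$ onto itself, acting on $\cF$ by second quantization.

\begin{theorem}\label{UCP}
Let $\Gamma$ be finite and satisfy (C-1), (C-2). Then $\mathcal R(B)$ is the space of all ${\rm Aut}(\Gamma,B)$-invariant vectors in $\cF$. In particular, if this group is trivial, no non-zero state is invisible from $B$.
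\end{theorem}

\begin{proof}
Automorphisms fix $\psi_0$ and commute with $H$ and $a_z^\#$, so the vectors of $\mathcal R(B)$ are invariant. We prove the converse by induction on $\sharp(\cV\setminus B)$, the case $B=\cV$ being clear.

Choose $z\in B$ and $x\notin B$ with $x\sim z$. Let $\Gamma'$ be a second copy of $\Gamma$, and let $\cM=\cM_B$. Let $f$ be, on both copies, the restriction of $he_z$ to $\cV\setminus B$. By \eqref{EOM}, $a^*(f)\in\fA(\cM)$. Let $T$ be the class of $x$.

An invariant vector $\psi$ is also invariant under ${\rm Aut}(\Gamma,B\cup\{x\})$. By induction, $\psi=w_x\psi_0$ for a linear combination $w$ of words. Let $y\in T\cap\cV$. Its copy in $\cV'$ also lies in $T$. Lemmas \ref{Classes}(2) and \ref{Maximal} and Theorem \ref{MainBVP}(2) then give an automorphism that maps $f(x)e_x$ to $f(y)e_y$. It maps $w_x\psi_0$ to $w_y\psi_0$, and hence $w_y\psi_0=\psi$. The first component of the vector in Lemma \ref{Classes}(1) is thus a positive multiple of $\psi$, and it belongs to $\mathcal R(B)$.
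\end{proof}

\section{Inverse scattering for the Bose--Hubbard Hamiltonian}\label{SecScatt}

For one particle, finitely supported potentials on the square and hexagonal lattices were recovered from the S-matrix in \cite{IK,Ando}. Perturbations of the lattice structure were treated in \cite{AIM16,AIM18,BEILL} by reduction to a boundary value problem. For metric graphs there is generic uniqueness \cite{KS}, but uniqueness fails in general \cite{BSS,Kaplun}. Scattering of several photons by a finite Bose--Hubbard network is studied in \cite{PP}, and a scheme for measuring many-particle S-matrices is given in \cite{RG}. Following the strategy of \cite{AIM18,BEILL}, we reduce the scattering problem to the problem of \S\ref{SecBVP}.

\subsection{Periodic lattices and local perturbations}\label{SubLattice}

Let $\Gamma_0$ be a connected periodic graph in $\RR^d$ of constant degree ${\rm deg}_0$, with vertex set $\cV_0$, and let
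$$(h_0f)(x)=-\frac1{{\rm deg}_0}\sum_{y\sim x}f(y).$$
The Fourier series $f\mapsto\widehat f$ turns $h_0$ into multiplication by a Hermitian matrix $H_0(k)$, $k\in\mathbb T^d$. The Fermi surface is $M_\lambda=\{k\,;\,\det(H_0(k)-\lambda)=0\}$.

Fix a finite non-empty set $\Omega\subset\cV_0$. Let $\Sigma$ be the set of vertices outside $\Omega$ that have a neighbor in $\Omega$, and put
$$\cV_{ext}=\cV_0\setminus\Omega,\qquad\cV_{ext}^\circ=\cV_{ext}\setminus\Sigma .$$
Let $I\subset\sigma(h_0)$ be a non-empty open interval. We assume the following for all $\lambda\in I$. These conditions concern only the unperturbed lattice.

\medskip\noindent
\textbf{(L-1)} At each $k\in M_\lambda$, the eigenvalue $\lambda$ of $H_0(k)$ is simple, and the corresponding band function has non-zero gradient.

\smallskip\noindent
\textbf{(L-2)} If $w\in\ell^2(\cV_0)$ and $(h_0-\lambda)w$ is finitely supported, then $w$ is finitely supported.

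\smallskip\noindent
\textbf{(L-3)} If $w$ is finitely supported and $(h_0-\lambda)w=0$ on $\cV^\circ_{ext}$, then $w=0$ on $\cV_{ext}$.

\begin{example}\label{ExLattices}
Consider the square lattice $\mathbb Z^d$ with $d\geq2$, the triangular lattice or the hexagonal lattice. Conditions (L-1) and (L-2) hold for all but finitely many $\lambda\in\sigma(h_0)$, by \cite[\S3]{AIM16} and the Rellich-type theorem \cite[Theorem 5.1]{AIM16}. So every open interval in $\sigma(h_0)$ has a subinterval on which they hold.

We check (L-3) for arbitrarily large $\Omega$. There are $d$ independent linear forms $\ell_j$ on $\RR^d$ with the following property: along the edges leaving any vertex, the increment of $\ell_j$ is $1$ exactly once, $-1$ exactly once, and otherwise lies in $(-1,1)$. Up to scaling, one takes projections onto edge directions for the square and triangular lattices, and onto directions orthogonal to edges for the hexagonal lattice. Let
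$$\Omega=\{x\,;\,|\ell_j(x)|\leq R,\ j=1,\dots,d\}.$$
Let $w$ be as in (L-3). Suppose that the maximum of some $\ell=\pm\ell_j$ on ${\rm supp}\,w$ exceeds $R$, and is attained at $x$. The neighbor $y$ of $x$ with $\ell(y)=\ell(x)+1$ lies in $\cV^\circ_{ext}$. The function $w$ vanishes at $y$ and at all its neighbors other than $x$. The equation at $y$ gives $w(x)=0$, a contradiction.
\end{example}

A \emph{local perturbation} of $\Gamma_0$ in $\Omega$ is a graph $\Gamma=\{\cV,h,u\}$ such that $\cV=\cV_{ext}\sqcup G$ with $G$ finite, and
\begin{equation}\label{LocalPert}
he_x=h_0e_x,\qquad u_x=0\qquad\text{for all }x\in\cV_{ext}^\circ .
\end{equation}
The set $G$, and the coefficients $h_{xy},u_x$ for $x,y\in G\cup\Sigma$, are arbitrary.

Let $h_{ext}$ be the compression of $h_0$ to $\ell^2(\cV^\circ_{ext})$. By \eqref{LocalPert},
\begin{equation}\label{Kappa}
hg=h_0g=h_{ext}g+\kappa g,\qquad g\in\ell^2(\cV_{ext}^\circ),
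\end{equation}
where $\kappa:\ell^2(\cV_{ext}^\circ)\to\ell^2(\Sigma)$ does not depend on the perturbation. The spectral measures of $h_0$ and $h_{ext}$ are denoted by $E_0$ and $E_{ext}$. The next lemma is a form of the injectivity statement in \cite[Lemma 4.3]{AIM18}. It is the only place where periodicity and (L-1)--(L-3) are used.

\begin{lemma}\label{Density}
On some non-empty open interval $I'\subset I$, the matrix-valued measure $\kappa E_{ext}(d\lambda)\kappa^*$ has a continuous density $Q(\lambda)$ which is positive definite on $\ell^2(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Omega\cup\Sigma$, and let $P$ be the projection of $\ell^2(\cV_0)$ onto $\ell^2(\Lambda)$. Near $M_\lambda$, denote by $\lambda(k)$ the band function and by $\Pi(k)$ its eigenprojection. By (L-1), the measure $PE_0(d\lambda)P$ has a smooth density $\varrho(\lambda)$ on $I$, given by
$$(f,\varrho(\lambda)f)=\int_{M_\lambda}|\Pi(k)\widehat f(k)|^2\,\frac{dM_\lambda}{|\nabla\lambda(k)|},\qquad f\in\ell^2(\Lambda).$$
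If $\varrho(\lambda)f=0$, then $\Pi\widehat f$ vanishes on $M_\lambda$, so $(H_0(k)-\lambda)^{-1}\widehat f(k)$ extends smoothly to $\mathbb T^d$. Hence $f=(h_0-\lambda)w$ with $w\in\ell^2(\cV_0)$. By (L-2) and (L-3), $w$ is supported in $\Omega$. Therefore $\dim\ker\varrho(\lambda)\leq\sharp\Omega$, that is, ${\rm rank}\,\varrho(\lambda)\geq\sharp\Sigma$.

For ${\rm Im}\,\zeta>0$, put $F(\zeta)=P(h_0-\zeta)^{-1}P$ and $m(\zeta)=\kappa(h_{ext}-\zeta)^{-1}\kappa^*$. The Schur complement formula gives
$$F(\zeta)\big(Ph_0P-\zeta-m(\zeta)\big)=1\quad\text{on }\ell^2(\Lambda).$$
Since $\varrho$ is smooth, $F$ extends continuously to $I$, with ${\rm Im}\,F=\pi\varrho$. The function $m$ has finite boundary values almost everywhere. So $F$ is invertible at some point of $I$, and hence on an open interval $I'$. There $m$ also extends continuously, and
$${\rm Im}\,m(\lambda)=\pi\,(F(\lambda)^{-1})^*\varrho(\lambda)F(\lambda)^{-1}.$$
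The left-hand side is a non-negative matrix supported on $\Sigma\times\Sigma$, and the right-hand side has rank at least $\sharp\Sigma$. The Stieltjes inversion formula gives the lemma, with $Q=\pi^{-1}{\rm Im}\,m$.
\end{proof}

Write $\check\varphi(t)=\int e^{-it\lambda}\varphi(\lambda)\,d\lambda$. Given $z\in\Sigma$ and $\varphi\in C_0^\infty(I')$, let $\eta_y(\lambda)$, $y\in\Sigma$, be the components of $\varphi(\lambda)Q(\lambda)^{-1}e_z$. The vector $g=\sum_y\eta_y(h_{ext})\kappa^*e_y$ then satisfies
\begin{equation}\label{Source}
g\in E_{ext}(I)\cH_{ac}(h_{ext}),\qquad\kappa\,e^{-ith_{ext}}g=\check\varphi(t)\,e_z ,
\end{equation}
where $\cH_{ac}$ denotes the absolutely continuous subspace.

\subsection{Wave operators and the S-matrix}\label{SubWave}

Let $J:\ell^2(\cV_0)\to\ell^2(\cV)$ be restriction to $\cV_{ext}^\circ$ followed by extension by zero. On the $N$-th symmetric tensor power of $\cH_{ac}(h_0)$, put $J_t=(Je^{-ith_0})^{\otimes N}$.

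\begin{lemma}\label{Wave}
The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}J_t$ exist. There are unitary maps $v_\pm:\cH_{ac}(h_0)\to\cH_{ac}(h_{ext})$, independent of the perturbation, such that $v_\pm h_0=h_{ext}v_\pm$ and
\begin{equation}\label{WaveFormula}
W_\pm\prod_{j=1}^Na^*(f_j)\,\psi_0=\lim_{t\to\pm\infty}e^{itH}\prod_{j=1}^Na^*\big(e^{-ith_{ext}}v_\pm f_j\big)\,\psi_0 .
\end{equation}
\end{lemma}

\begin{proof}
Each of $h_0$ and $h$ is a finite-rank perturbation of $h_{ext}\oplus0$, where the second summand acts on a finite-dimensional space. By the Kato--Rosenblum theorem \cite[Theorem XI.8]{RS}, the corresponding one-particle wave operators exist and are complete. This gives the maps $v_\pm$. It also gives, for each $f\in\cH_{ac}(h_0)$, vectors $f_\pm\in\cH_{ac}(h)$ such that the differences between
$$Je^{-ith_0}f,\qquad e^{-ith_{ext}}v_\pm f,\qquad e^{-ith}f_\pm$$
tend to zero as $t\to\pm\infty$.

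It remains to prove that $e^{itH}\prod_ja^*(e^{-ith}f_j)\psi_0$ converges for $f_j$ in a dense subset of $\cH_{ac}(h)$. Take $f_j$ with bounded spectral densities. By Plancherel's theorem, $f_j(t,x)=(e^{-ith}f_j)(x)$ is square integrable in $t$ for each $x$. The norm of the time derivative of the vector in question is at most
$$C\sum_{i<j}\sum_{x\in G\cup\Sigma}|u_x|\,|f_i(t,x)|\,|f_j(t,x)|,$$
which is integrable. So the limits exist.
\end{proof}

The \emph{$N$-particle S-matrix} is $S_N=W_+^*W_-$. It describes the processes in which all $N$ particles come from and return to infinity. We do not need it to be unitary. By definition,
\begin{equation}\label{WeakLimit}
S_N=\mathop{\text{\rm w-lim}}_{t\to\infty}\,J_t^*\,e^{-2itH}J_{-t}.
\end{equation}
We denote by $S_N(I)$ its compression to the $N$-th symmetric tensor power of $E_0(I)\cH_{ac}(h_0)$. Thus every incoming and every outgoing particle has energy in $I$.

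\subsection{The S-matrix and the correlation functions}

Let $\Gamma,\Gamma'$ be two local perturbations in $\Omega$. Fix $z_1,\dots,z_{2N}\in\Sigma$. For $t\in\RR^{2N}$ with distinct components, put
$$
\tau(t)=\Big\langle\mathrm T\Big\{\prod_{j\leq N}a_{z_j}(t_j)\prod_{j>N}a_{z_j}^*(t_j)\Big\}\Big\rangle,
$$
where $\mathrm T$ places operators with later times to the left. Define $\tau'$ in the same way for $\Gamma'$. The difference $D=\tau-\tau'$ is bounded, and invariant under a common translation of all $t_j$. The first lemma is a version of the reduction formula of Lehmann, Symanzik and Zimmermann \cite{LSZ}.

\begin{lemma}\label{LSZ}
If $S_k(I)=S'_k(I)$ for $k\leq N$, then for all $\varphi_j\in C_0^\infty(I')$,
\begin{equation}\label{OnShell}
\int_{\RR^{2N}}D(t)\prod_{j\leq N}\overline{\check\varphi_j(t_j)}\prod_{j>N}\check\varphi_j(t_j)\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
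Choose $g_j$ as in \eqref{Source} for $z_j$ and $\varphi_j$. Put
$$A_j(t)=e^{itH}a^\#\big(e^{-ith_{ext}}g_j\big)e^{-itH},$$
with $a^\#=a$ for $j\leq N$ and $a^\#=a^*$ for $j>N$. By \eqref{EOM}, \eqref{LocalPert} and \eqref{Kappa},
$$
\dot A_j(t)=-i\,\overline{\check\varphi_j(t)}\,a_{z_j}(t)\quad(j\leq N),\qquad\dot A_j(t)=i\,\check\varphi_j(t)\,a^*_{z_j}(t)\quad(j>N).
$$
Hence the limits $A_j^\pm=\lim_{t\to\pm\infty}A_j(t)$ exist in norm on each space of fixed particle number. For either sign, they satisfy the same commutation relations as the operators $a^\#(g_j)$, and the annihilation operators among them and their adjoints vanish on $\psi_0$.

Put $T_0=1$ and
$$T_j=\int_{\RR^j}\mathrm T\{\dot A_1(t_1)\cdots\dot A_j(t_j)\}\,dt_1\cdots dt_j .$$
Then $\langle T_{2N}\rangle$ is the integral in \eqref{OnShell} with $\tau$ in place of $D$. Since $\Sigma$ and $\cV_{ext}^\circ$ are disjoint, $A_j(s)$ commutes with $\dot A_i(s)$ at equal times. Therefore $\mathrm T\{\dot A_1(t_1)\cdots\dot A_{j-1}(t_{j-1})A_j(s)\}$ is continuous and piecewise $C^1$ in $s$. Integrating its derivative, we obtain
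$$T_j=A_j^+T_{j-1}-T_{j-1}A_j^- .$$
So $T_{2N}$ is a signed sum of products in which all the $A^+$ stand to the left of all the $A^-$. By the commutation relations, $\langle T_{2N}\rangle$ is a linear combination of the numbers
$$
\Big(\prod_{j\in\alpha}(A_j^+)^*\psi_0,\ \prod_{j\in\beta}A_j^-\psi_0\Big),\qquad\alpha\subset\{1,\dots,N\},\quad\beta\subset\{N+1,\dots,2N\},
$$
with coefficients that depend only on the inner products $(g_i,g_j)$. Such a number vanishes if $\sharp\alpha\neq\sharp\beta$, and equals one if both sets are empty. If $\sharp\alpha=\sharp\beta=k\geq1$, then by \eqref{WaveFormula} it is a matrix element of $S_k(I)$ between the states formed from $v_+^{-1}g_j$, $j\in\alpha$, and $v_-^{-1}g_j$, $j\in\beta$. These states do not depend on the perturbation. Hence $\langle T_{2N}\rangle$ is the same for $\Gamma$ and $\Gamma'$.
\end{proof}

We now remove the restriction on the energies.

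\begin{lemma}\label{Causal}
If $S_k(I)=S_k'(I)$ for $k\leq N$, then the correlation functions on $\Sigma$ of order at most $2N$ coincide.
\end{lemma}

\begin{proof}
By induction on $N$, we may assume that those of order less than $2N$ coincide. For $t\in\RR^{2N}$ with distinct components, and $s$ different from all $t_j$, let
$$\nu(s)=\sharp\{j>N\,;\,t_j<s\}-\sharp\{j\leq N\,;\,t_j<s\}.$$
This is the number of particles present at time $s$. If $\nu(s)<0$ for some $s$, then $\tau(t)=\tau'(t)=0$. If $\nu(s)=0$ for some $s$ between $\min t_j$ and $\max t_j$, then the operators with $t_j<s$ map $\psi_0$ to a multiple of $\psi_0$. In that case $\tau(t)$ and $\tau'(t)$ factor into correlation functions of lower order, and again $D(t)=0$. Therefore $D(t)\neq0$ implies
\begin{equation}\label{Cone}
L(t):=\sum_{j\leq N}t_j-\sum_{j>N}t_j=\int_\RR\nu(s)\,ds\geq\max_jt_j-\min_jt_j .
\end{equation}

Choose $(\lambda_0-2\varepsilon,\lambda_0+2\varepsilon)\subset I'$ and $\chi_j\in C_0^\infty(-\varepsilon,\varepsilon)$. By \eqref{Cone}, the function
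$$
\lambda\mapsto\int_{\RR^{2N}}D(t)\,e^{i\lambda L(t)}\prod_{j\leq N}\overline{\check\chi_j(t_j)}\prod_{j>N}\check\chi_j(t_j)\,dt
$$
is holomorphic for ${\rm Im}\,\lambda>0$ and continuous up to the real axis. It vanishes for real $\lambda$ with $|\lambda-\lambda_0|<\varepsilon$, by \eqref{OnShell} with $\varphi_j=\chi_j(\cdot-\lambda)$. So it vanishes identically. Taking $\lambda=i$ and varying the $\chi_j$, we see that the Fourier transform of the bounded function $Y=De^{-L}$ vanishes in $(-\varepsilon,\varepsilon)^{2N}$.

The function $Y$ is invariant under common translations. Its Fourier transform is therefore a constant multiple of
$$\delta_0(\omega_1+\dots+\omega_{2N})\,\widehat{Y_0}(\omega_1,\dots,\omega_{2N-1}),$$
where $\delta_0$ is the Dirac measure and $Y_0=Y|_{t_{2N}=0}$. Thus $\widehat{Y_0}$ vanishes near the origin. By \eqref{Cone}, $Y_0$ decays exponentially, so $\widehat{Y_0}$ is real analytic. Hence $Y_0=0$ and $D=0$ almost everywhere.

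Each correlation function of order $2N$ that is not identically zero equals one of the functions $\tau$ on the open set $t_1>\dots>t_{2N}$, after relabeling the variables. Since the correlation functions are entire, they coincide for all times.
\end{proof}

\begin{lemma}\label{Exterior}
If all correlation functions on $\Sigma$ coincide, then so do those on $\cV_{ext}$.
\end{lemma}

\begin{proof}
Consider the vacuum expectation of a product of $H$ and $a_x^\#$, $x\in\cV_{ext}$. If the product contains $a_x^*$ with $x\in\cV^\circ_{ext}$, commute this factor to the left end, where it gives zero. The commutators that arise are scalars or $[H,a_x^*]=a^*(h_0e_x)$, and $h_0e_x$ is supported in $\cV_{ext}$. We obtain a linear combination of shorter products, with coefficients independent of the perturbation. A factor $a_x$ with $x\in\cV^\circ_{ext}$ is moved to the right in the same way. Induction on the length reduces every moment on $\cV_{ext}$ to moments on $\Sigma$.
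\end{proof}

\subsection{The inverse scattering problem}\label{SubInverse}

With the boundary $B=\cV_{ext}$, conditions (C-1) and (C-2) take the following form.

\medskip\noindent
\textbf{(E-1)} Every vertex of $G$ is joined to $\Sigma$ by a path.

\smallskip\noindent
\textbf{(E-2)} $u_x\ne0$ for all $x\in G$.

\medskip\noindent
Combining the preceding results gives the main theorem.

\begin{theorem}\label{MainScattering}
Assume (L-1)--(L-3), and let $\Gamma,\Gamma'$ be any two local perturbations of $\Gamma_0$ in $\Omega$. The following statements are equivalent.

\smallskip\noindent(a) $S_N(I)=S_N'(I)$ for all $N$.

\noindent(b) The correlation functions on $\Sigma$ coincide.

\noindent(c) There is a transplantation from $\Gamma$ to $\Gamma'$ with respect to $B=\cV_{ext}$.

\noindent(d) $S_N=S_N'$ for all $N$.

\smallskip\noindent
If both perturbations satisfy (E-1) and one of them satisfies (E-2), these statements are also equivalent to the following.

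\smallskip\noindent(e) There are a bijection $\Phi:\cV\to\cV'$ and numbers $\theta_x$ of modulus one, with $\Phi(x)=x$ and $\theta_x=1$ on $\cV_{ext}$, such that
$$h'_{\Phi(x)\Phi(y)}=\theta_xh_{xy}\overline{\theta_y},\qquad u'_{\Phi(x)}=u_x,\qquad x,y\in\cV .$$
\end{theorem}

\begin{proof}
Lemma \ref{Causal} shows that (a) implies (b). By Lemma \ref{Exterior} and Theorem \ref{MainBVP}(1), (b) implies (c). If (c) holds, the correlation functions on $\cV_{ext}$ coincide by Lemma \ref{Easy}. Then so do the matrix elements of $e^{-itH}$ between states supported in $\cV_{ext}$, and \eqref{WeakLimit} gives (d). Clearly (d) implies (a). The last assertion follows from Theorem \ref{MainBVP}(2).
\end{proof}

\begin{remark}
(1) The Hamiltonians of \cite{BEILL}, written in symmetric form, have $h_{xy}=-g_{xy}({\rm deg}\,x\,{\rm deg}\,y)^{-1/2}$ with $g_{xy}>0$ on the edges, and $h_{xx}=q(x)$. Once any interaction satisfying (E-2) is added, Theorem \ref{MainScattering} and Remark \ref{Gauge} determine the graph, $g$ and $q$ without the Two-Points Condition. In particular, the two defects of Example \ref{ExPrism} are distinguished.

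(2) The theorem holds for any $h_0$ satisfying (M-1) and the conclusion of Lemma \ref{Density}. An example is the adjacency operator of the half-line $\{0,1,2,\dots\}$ with $\Omega=\{0\}$, where $Q$ is the semicircle density on $(-2,2)$. So a finite connected network of interacting vertices, attached to one semi-infinite chain, is determined by the reflected particles.
\end{remark}

\section{The number of particles}\label{SecNumber}

Smith \cite{Smith} showed that, for each $k$, the quantum walk of $k$ interacting bosons fails to distinguish some pair of finite graphs. We adapt this observation to scattering, using the following theorem of Cai, F\"urer and Immerman \cite{CFI}. Let $\mathsf C^k$ be first-order logic of vertex-colored graphs with $k$ variables and with counting quantifiers. Then for every $k$ there are two non-isomorphic colored graphs with $O(k)$ vertices that satisfy the same sentences of $\mathsf C^k$.

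Fix $\Gamma_0,\Omega,I$ satisfying (L-1)--(L-3). Consider the local perturbations satisfying (E-1), (E-2) and $\sharp G\leq n$. Let $N(n)$ be the least $N$ such that any two of them with the same $S_1(I),\dots,S_N(I)$ are isomorphic in the sense of (e).

\begin{theorem}\label{Number}
The number $N(n)$ is finite for every $n$. There is an absolute constant $c>0$ such that $N(n)\geq cn$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Fix the sets $G$ and $G'$. The differences between the moments of $\Gamma$ and $\Gamma'$ on $\Sigma$ are polynomials in finitely many variables, namely the real and imaginary parts of the perturbed coefficients. By Hilbert's basis theorem, finitely many of these polynomials generate the same ideal as all of them. Hence there is an $N$ such that equality of the correlation functions of order at most $2N$ implies equality of all of them. There are finitely many possibilities for $\sharp G,\sharp G'\leq n$. Lemma \ref{Causal} and Theorem \ref{MainScattering} now give $N(n)<\infty$.

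For the lower bound, take the graphs $X,X'$ of \cite{CFI} for $\mathsf C^{N+1}$, with colors numbered $1,2,\dots$. Keep $h_0$ on $\cV_0$, fix $o\in\Omega$, and join $o$ to every vertex of $X$. Give these edges and the edges of $X$ the weight $-1$. For $x\in X$, let $h_{xx}$ be the color of $x$. Let $u=1$ on $G=\Omega\sqcup X$ and $u=0$ elsewhere. Define $\Gamma'$ from $X'$ in the same way. An isomorphism would preserve the potential, and so would restrict to a color-preserving isomorphism of $X$ onto $X'$. Thus $\Gamma$ and $\Gamma'$ are not isomorphic.

We show that $S_k=S_k'$ for $k\leq N$. On $k$-particle states, $H$ is the restriction to symmetric functions of
$$
(H_k\psi)(\mathbf x)=\sum_{i=1}^k\sum_yh_{x_iy}\,\psi(\mathbf x^{i,y})+\sum_{i<j}u_{x_i}\delta_{x_ix_j}\psi(\mathbf x),\qquad\mathbf x\in\cV^k,
$$
where $\mathbf x^{i,y}$ is $\mathbf x$ with $x_i$ replaced by $y$. Define the \emph{pattern} of $\mathbf x\in\cV^k\sqcup\cV'^k$ to consist of two pieces of data. The first is the set of pairs $(i,x_i)$ with $x_i\in\cV_0$. The second is the set of $\mathsf C^{N+1}$-formulas satisfied in $X$ or $X'$ by the remaining entries, with $x_i$ assigned to the $i$-th variable. Only finitely many patterns occur, so each is distinguished from the others with the same first piece by a single formula.

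The interaction term depends only on the pattern of $\mathbf x$. We claim that the same is true of the sum of $h_{x_iy}$ over those $y$ for which $\mathbf x^{i,y}$ has a prescribed pattern. For $y\in\cV_0$ and for $y=x_i$, both $h_{x_iy}$ and the pattern of $\mathbf x^{i,y}$ are determined by the pattern of $\mathbf x$. The other terms vanish if $x_i\in\cV_0\setminus\{o\}$. If $x_i=o$, they count the vertices of $X$ that satisfy a given formula. If $x_i\in X$, they count the neighbors of $x_i$ in $X$ that satisfy it. Either count is expressed in $\mathsf C^{N+1}$ by interchanging the names of the $i$-th and $(N+1)$-st variables in that formula and quantifying over the latter. The same applies to $X'$, and the claim follows.

Hence $H_k\oplus H_k'$ preserves the functions that depend only on the pattern. Since $X$ and $X'$ satisfy the same sentences, the two copies of any $\mathbf y\in\cV_0^k$ have the same pattern, and no other configuration has it. It follows that the powers of $H_k$ and $H_k'$ have equal matrix elements between configurations in $\cV_0^k$. By \eqref{WeakLimit}, $S_k=S'_k$. Thus $N(\sharp\Omega+CN)>N$ for all $N\geq1$, with an absolute integer constant $C$. Since $N(n)$ is non-decreasing, this gives the lower bound.
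\end{proof}

The proof gives no explicit upper bound. We do not know whether $N(n)$ is bounded by a polynomial in $n$.

\end{document}
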